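\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
\textbf{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{On Testing When Greedy Change-Making Is Optimal:\\ A Subcubic Algorithm and Lower Bounds from Clique Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coin system is \emph{canonical} if paying with the largest coin first is a cheapest way to pay every amount. Since 1994 the fastest general test has been Pearson's, which takes $\tO(n^3L)$ time for $n$ coins of $L$ bits, and a subcubic test has been an open problem. We give a deterministic algorithm that decides canonicity, and finds the smallest counterexample, in $\tO(n^{2.26}(n+L))$ time. It allows arbitrary coin costs. For $L=\widetilde\Theta(n)$ its exponent is that of the Eisenbrand--Grandoni algorithm for 4-Clique, and we show that a smaller exponent for arbitrary costs would give a smaller one for 4-Clique. We also decide in $\tO(n^{1.38}(n+L))$ time whether a system stays canonical as its largest coins are removed, improving a quadratic test from 1975. This second bound is matched by a reduction from Triangle Detection, already for unit costs. Both problems are P-complete.
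\end{abstract}

\section{Introduction}

\subsection{Background}

Suppose a cashier has unlimited supplies of coins with values $c_1>c_2>\dots>c_n=1$, and handing out a coin of value $c_j$ costs $p_j$. To pay an amount $x$, the \emph{greedy algorithm} keeps handing out the largest coin that does not exceed what is still owed. We call $x$ a \emph{counterexample} if there is a cheaper way to pay it, and we call the system \emph{canonical} if there is no counterexample. With unit costs, $(25,10,5,1)$ is canonical, while $(4,3,1)$ has the counterexample $6$.

Paying one amount optimally is NP-hard \cite{lueker}, so it is not obvious that canonicity can be recognized efficiently. We study two recognition problems, \emph{Canonicity} and \emph{Total Canonicity}.

Canonicity was investigated by Chang and Gill \cite{changgill} in 1970. Kozen and Zaks \cite{kozenzaks} showed that the smallest counterexample is below $c_1+c_2$, which gives a pseudopolynomial test. In a 1994 report, Pearson \cite{pearson} reduced the search to $O(n^2)$ candidates. Running the greedy algorithm on each takes $O(n^3)$ arithmetic operations in total. These papers treat unit costs, but Pearson's argument works for all costs. Cai \cite{cai} gave an $O(n^2)$ test for systems that have no counterexample below the largest coin, and asked for an $o(n^3)$ algorithm in general. Other work describes the structure of canonical systems, especially those with few coins \cite{adamaszek,suzuki,vancott}. To our knowledge, the cubic bound has not been improved.

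Total Canonicity asks whether all the subsystems $(c_j,\dots,c_n)$ are canonical. Magazine, Nemhauser and Trotter \cite{mnt} showed, for arbitrary costs, that one amount per subsystem decides this; see also Hu and Lenard \cite{hulenard}. Their test takes $O(n^2)$ arithmetic operations.

Both tests spend their time running the greedy algorithm on many amounts. Each run looks inherently sequential, and Gupta, Huang and Impagliazzo \cite{ghi} showed that predicting its output is P-complete.

\subsection{Main results}

Let all values and costs be below $2^L$. We charge for the length of the numbers, so the two classical tests take $\tO(n^3L)$ and $\tO(n^2L)$ time.\footnote{Throughout, $\tO$ suppresses factors polylogarithmic in $n+L$, and $\eps>0$ is an arbitrarily small constant.} Let $\omega_r$ be the exponent of multiplying an $s^r\times s$ matrix by an $s\times s$ matrix. It is known that $\omega=\omega_1<2.38$ \cite{advxxz} and $\omega_2<2.26+1$ \cite{legall}.\footnote{A recent preprint \cite{openai} gives $\omega\le 9/4$. Our theorems are stated in terms of the exponents and benefit from any such improvement.}

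\begin{description}
\item[Canonicity (Theorem \ref{thm:canon})] Canonicity can be decided, and the smallest counterexample found, in $\tO(n^{\omega_2-1+\eps}(n+L))$ time.
\item[Total Canonicity (Theorem \ref{thm:total})] Total Canonicity can be decided in $\tO(n^{\omega-1+\eps}(n+L))$ time.
\item[Lower bounds (Theorems \ref{thm:clique} and \ref{thm:triangle})] 4-Clique on $k$ vertices reduces to Canonicity with $n,L=\tO(k)$. Triangle Detection reduces to both problems with $n,L=\tO(k)$ and unit costs.
\item[P-completeness (Theorem \ref{thm:pcomplete})] Both problems are P-complete, even with unit costs.
\end{description}

For $L=\widetilde\Theta(n)$ our algorithms have exponents $\omega_2$ and $\omega$. These are the exponents of the standard algorithms for 4-Clique \cite{eg} and Triangle Detection \cite{ir}. By our reductions, neither exponent can be lowered without a polynomial improvement of the corresponding graph algorithm. The reductions also explain why the classical bounds have lasted. A polynomially faster ``combinatorial'' test would refute the conjecture that such algorithms need $k^{4-o(1)}$ time for 4-Clique, or $k^{3-o(1)}$ time for triangles (see \cite{abv}).

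The results have two limits. First, the 4-Clique reduction uses non-unit costs. For unit-cost Canonicity with $L=\widetilde\Theta(n)$ we lower the exponent from $4$ to $\omega_2$, but our conditional lower bound is only $\omega$. Second, the speedup is in running time, and we make no claim for the model in which an operation on integers of any length counts as one step. It is aimed at long coins. A greedy run uses only $O(L)$ distinct coins, so for $L\ll n$ Pearson's test can already be implemented in $\tO(n^2L^2)$ time.

\subsection{Technical overview}

\paragraph{Lexicographically extreme solutions}
If ties between cheapest representations are broken lexicographically, the chosen representations are closed under removing coins. This is the property behind Pearson's list of candidates. It reduces Canonicity to evaluating the greedy algorithm \emph{exactly} on $n^2$ amounts.

\paragraph{Following the nearest breakpoint}
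A greedy step compares the remainder with the multiples of a coin. It is natural to look only at leading bits, as in fast gcd algorithms \cite{schonhage}. This fails when the remainder is extremely close to a multiple, which can happen at step after step. We instead follow the distance from the remainder to a nearby \emph{breakpoint}, a point where the greedy representation changes. We keep an upper bound on this distance that never increases. So the window of bits that we read moves in one direction only, and a whole run needs $O(n)$ short windows.

\paragraph{Sharing the work between amounts}
Each run now traces a monotone path in a grid whose rows are coins and whose columns are windows. At each cell it needs an inner product of its own digits with a column of a matrix common to all runs. We cut the grid into quadrants recursively and postpone updates, as in fast triangular elimination \cite{bunch}. All the runs that cross one block are updated by a single matrix product.

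\paragraph{Coins as circuits}
A coin of value $Mu-r$ makes the greedy algorithm exchange $M$ coins $u$ for one larger coin and a bundle of smaller coins worth $r$. This is a chip-firing move, and chip-firing is known to simulate monotone circuits \cite{moore}. We arrange that the simulating system is itself canonical. We then add $3k$ large coins, whose pairwise sums run the circuit on all $k^2$ pairs of vertices of a graph.

\section{Preliminaries}

A \emph{coin system} consists of values $c_1>\dots>c_n=1$ and costs $p_1,\dots,p_n$, all positive integers below $2^L$. A \emph{representation} of $x\in\N$ is a vector $v\in\N^n$ with $c\cdot v=x$, and its cost is $p\cdot v$. We write $v\prec v'$ if $v$ is smaller in the first coordinate where the two differ, $v\le v'$ for the coordinatewise order, and $\mathbf 1_j$ for the $j$-th unit vector.

The greedy representation $G(x)$ is the $\prec$-largest representation of $x$, and $g(x)=p\cdot G(x)$ is its cost. If $x<x'$ then $G(x)\prec G(x)+(x'-x)\mathbf 1_n\preceq G(x')$. Let $S(x)$ be the $\prec$-largest among the cheapest representations of $x$. Then $x$ is a counterexample exactly when $G(x)\neq S(x)$. In a canonical system, $g(x+y)\le g(x)+g(y)$.

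\defproblem{Canonicity}{A coin system.}{Output its smallest counterexample, or report that it is canonical.}

\defproblem{Total Canonicity}{A coin system.}{Decide whether it is \emph{totally canonical}, that is, whether the coins $c_j,\dots,c_n$ with their costs form a canonical system for every $j$.}

We use a RAM with $O(\log(n+L))$-bit words, on which arithmetic with $b$-bit integers takes $\tO(b)$ time. Note that $\omega_r\ge r+1$.

\begin{lemma}\label{lem:mm}
Let $r\in\{1,2\}$, and let $D$ be an $m\times s$ matrix of $O(b)$-bit integers. In $\tO(\lceil m/s^r\rceil s^{\omega_r+\eps}b)$ time we can multiply $D$ by (a) an $s\times O(s)$ matrix of $O(b)$-bit integers, or (b) a vector of $s$ integers with $O(sb)$ bits each.
\end{lemma}
\begin{proof}
For (a), cut $D$ into groups of $s^r$ rows and use fast matrix multiplication. For (b), write the integers in base $2^b$, apply (a) to the matrix of their digits, and propagate the carries.
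\end{proof}

\section{Combinatorial Properties}

The facts in this section are known. We include their short proofs, since we need them for arbitrary costs. The first was used by Pearson \cite{pearson} for unit costs. With costs, it is the optimal substructure property of Deng, Mao and Zhong \cite{dmz}.

\begin{lemma}\label{lem:closed}
Let $v\in\N^n$. If $v\le S(x)$ then $v=S(c\cdot v)$. If $v\le G(x)$ then $v=G(c\cdot v)$.
\end{lemma}
\begin{proof}
Suppose a representation $v'$ of $c\cdot v$ is cheaper than $v$, or equally cheap and $\prec$-larger. Then $S(x)-v+v'$ beats $S(x)$ in the same sense, which is impossible. The claim for $G$ is the case $p=c$.
\end{proof}

For $2\le i\le j\le n$, let $v^{i,j}$ be obtained from $G(c_{i-1}-1)$ by adding one to coordinate $j$ and setting all later coordinates to zero.

\begin{lemma}[Pearson \cite{pearson}]\label{lem:pearson}
If $w$ is the smallest counterexample, then $S(w)=v^{i,j}$ for some $i,j$.
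\end{lemma}
\begin{proof}
Let $i$ and $j$ be the first and last nonzero coordinates of $S(w)$. No coin occurs in both $G(w)$ and $S(w)$, since by Lemma \ref{lem:closed} removing it would give a smaller counterexample. As $G(w)\succ S(w)$, the vector $G(w)$ uses a coin larger than $c_i$. Hence $i\ge2$ and $w\ge c_{i-1}$.

By Lemma \ref{lem:closed} and the minimality of $w$, we have $S(w)-\mathbf 1_j=G(w-c_j)$. This vector uses no coin larger than $c_i$, so $w-c_j\le c_{i-1}-1$. Similarly,
\[
G(c_{i-1}-1)-\mathbf 1_i=G(c_{i-1}-1-c_i)\prec G(w-c_i)=S(w)-\mathbf 1_i .
\]
Together these give $S(w)-\mathbf 1_j\preceq G(c_{i-1}-1)\prec S(w)$. Since $S(w)$ vanishes after coordinate $j$, the vector $G(c_{i-1}-1)$ agrees with $S(w)-\mathbf 1_j$ in the first $j$ coordinates.
\end{proof}

\begin{lemma}[one-point theorem \cite{mnt,hulenard}]\label{lem:onepoint}
Take a canonical system whose largest coin has value $u$ and cost $p$. Add a coin of value $u'=mu-r$ and cost $p'$, where $m\ge2$ and $0\le r<u$. The new system is canonical if and only if $p'+g(r)\le mp$.
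\end{lemma}
\begin{proof}
The greedy cost of $mu$ in the new system is $p'+g(r)$, so the condition is necessary. Assume it holds, and let $g$ refer to the old system. For $y\ge u'$,
\[
g(y)\ge g(y+r)-g(r)=mp+g(y-u')-g(r)\ge p'+g(y-u').
\]
Thus old coins of total value at least $u'$ can be traded, at no extra cost, for a set containing the new coin. So some cheapest representation uses the new coin as often as the greedy algorithm does. On the remaining amount the greedy algorithm is optimal.
\end{proof}

For unit costs the condition reads $g(r)\le m-1$. The next corollary lets us attach several such tests to one system.

\begin{cor}\label{cor:tests}
Take a totally canonical unit-cost system with largest coin $V$, amounts $0\le x_1,\dots,x_k<V$, and $m\ge3$. Put $w_0=V$, and add the unit-cost coins $w_a=mw_{a-1}-x_a$ for $a=1,\dots,k$. If $g(x_a)\le m-1$ for all $a$, the new system is totally canonical. Otherwise it is not canonical.
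\end{cor}
\begin{proof}
The first claim follows from Lemma \ref{lem:onepoint}. For the second, note that $mw_{a-1}=w_a+x_a<2w_a$, and that every coin above $w_a$ exceeds $2w_a$. So the greedy algorithm pays $mw_{a-1}$ with $1+g(x_a)$ coins, while $m$ coins suffice.
\end{proof}

\section{Greedy on Many Amounts}

Both algorithms follow from the next theorem, which holds for all coin systems, canonical or not.

\begin{theorem}\label{thm:batch}
Let $r\in\{1,2\}$. Given a coin system and at most $n^r$ amounts below $2^{L+1}$, we can compute $g(x)$ for all the amounts $x$ deterministically in $\tO(n^{\omega_r-1+\eps}(n+L))$ time.
\end{theorem}

We first treat sequences in which the ratio of neighboring coins is bounded.

\begin{definition}[chain]
A \emph{chain} of length $N$ with base $B=2^\ell$ is a sequence of integers $a_0>a_1>\dots>a_N\ge1$ such that $a_{j-1}\le Ba_j$ for all $j$, $a_0\le B^N$, and $B\ge4(N+2)$. The \emph{digits} $d_j$ and \emph{remainders} $R_j$ of an amount $0\le x<a_0$ are given by
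\[
R_0=x,\qquad d_j=\lfloor R_{j-1}/a_j\rfloor,\qquad R_j=R_{j-1}-d_ja_j .
\]
\end{definition}

All digits are smaller than $B$. For $0\le i<j\le N$, let $e_{i,j}$ be the $j$-th digit of $a_i-1$. We call these numbers the \emph{table} of the chain. Put
\[
U_{i,i}=a_i,\qquad U_{i,j}=U_{i,j-1}-e_{i,j}a_j .
\]
Then $U_{i,j}-1$ is the $j$-th remainder of $a_i-1$, so $1\le U_{i,j}\le a_j$.

In Sections \ref{sec:walk} and \ref{sec:grid} we assume that the table is known. We also use floating-point numbers $\widetilde U_{i,j}$ with $O(\ell)$ significant bits that satisfy
\begin{equation}\label{eq:float}
(1-B^{-4})\,U_{i,j}\le\widetilde U_{i,j}\le U_{i,j}.
\end{equation}
They can be found from the table in $\tO(N^{\omega+\eps}\ell)$ time. Compute every $U_{i,N}$ exactly by Lemma \ref{lem:mm}(b). Then evaluate $U_{i,j-1}=U_{i,j}+e_{i,j}a_j$ for decreasing $j$, rounding operands and results down to $6\ell$ significant bits. No term is negative, so the relative error is at most $(3N+1)2^{1-6\ell}\le B^{-4}$.

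\subsection{One Amount from Few Probes}\label{sec:walk}

For $1\le q\le N$ write $[y]_q=\lfloor yB^{3-q}\rfloor$. For an integer $y\geq 0$, the number $[y]_q\bmod B^4$ is a window of $4\ell$ consecutive bits of $y$, padded with zeros if $q<3$. Define
\[
T_{h,q}=[a_h]_q\bmod B^4,\qquad P(j,q)=\sum_{h=1}^{j}d_hT_{h,q}.
\]
The matrix $T$ has $O(\ell)$-bit entries and does not depend on the amount.

\begin{definition}[walker]
A \emph{walker} for $x$ is a procedure with a \emph{position} $(j,q)$ and a \emph{mark} $i\le j$, initially $(0,N)$ and $0$. At position $(j,q)$ it has output $d_1,\dots,d_j$. In one step it is told $P(j,q)$ and $P(i,q)$, which we call a \emph{probe}. It then either moves to $(j,q-1)$, or outputs $d_{j+1}$ and moves to $(j+1,q)$. In the second case it may set its mark to $j+1$. It stops when $j=N$ or $q=0$, and then outputs any remaining digits.
\end{definition}

\begin{lemma}\label{lem:walker}
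For each $0\le x<a_0$ we can run a walker that outputs the correct digits of $x$ and spends $\tO(\ell)$ time per step.
\end{lemma}
\begin{proof}
At position $(j,q)$ with $j<N$ and mark $i$, let $e=e_{i,j+1}$ and define the \emph{breakpoints}
\[
b_h=h\,a_{j+1}\quad(0\le h\le e),\qquad b_{e+1}=U_{i,j}.
\]
The first $e\le B-1$ gaps between consecutive breakpoints have length $a_{j+1}$, and the last has length $U_{i,j+1}$. The walker stores an index $\alpha\in\{0,\dots,e+1\}$, its \emph{anchor}, and maintains
\begin{gather}
0\le R_j<U_{i,j}\qquad\text{and}\qquad R_j-U_{i,j}=R_i-a_i,\label{eq:inv1}\\
|R_j-b_\alpha|<B^q.\label{eq:inv2}
\end{gather}
Both hold initially with $\alpha=0$. By \eqref{eq:inv1}, the next digit is the index $d\le e$ with $b_d\le R_j<b_{d+1}$. Put $D_h=(R_j-b_h)B^{3-q}$.

\emph{Estimating $D_\alpha$.} Consider the integer
\[
\delta=\begin{cases}
[x]_q-\sum_{h=1}^{j}d_h[a_h]_q-\alpha[a_{j+1}]_q&\text{if }\alpha\le e,\\[2pt]
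[x]_q-\sum_{h=1}^{i}d_h[a_h]_q-[a_i]_q&\text{if }\alpha=e+1.
\end{cases}
\]
Without the floors this expression equals $D_\alpha$; in the second case we use \eqref{eq:inv1}. It contains at most $NB$ floors, counted with multiplicity, so $|\delta-D_\alpha|\le NB$. By \eqref{eq:inv2} we have $|D_\alpha|<B^3$, and hence $|\delta|<2B^3<B^4/2$. Thus $\delta$ is determined by its residue modulo $B^4$. The walker obtains that residue from the probe, one window of $x$, and one window of a coin.

\emph{Estimating the other $D_h$.} Estimate the two scaled gap lengths by
\[
\hat a=\min\{[a_{j+1}]_q,\,B^4\},\qquad \hat u=\min\{[\widetilde U_{i,j+1}]_q,\,B^4\}.
\]
These take $\tO(\ell)$ time to read if we store the bit lengths of the coins. Put $\hat b_h=h\hat a$ for $h\le e$, put $\hat b_{e+1}=e\hat a+\hat u$, and let $\Delta_h=\delta-(\hat b_h-\hat b_\alpha)$. We claim that for every $h$,
\begin{equation}\label{eq:est}
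|\Delta_h-D_h|\le B^2/4,\quad\text{or}\quad\Delta_h,D_h>B^2,\quad\text{or}\quad\Delta_h,D_h<-B^2 .
\end{equation}
To see this, look at the gaps between $b_\alpha$ and $b_h$. Suppose none of their estimates equals $B^4$. Then each use of $\hat a$ has error below $1$, and by \eqref{eq:float} a use of $\hat u$ has error below $3$. The total error is at most $NB+(B-1)+3\le(N+2)B\le B^2/4$. Otherwise $\hat b_h-\hat b_\alpha$ and $(b_h-b_\alpha)B^{3-q}$ have the same sign and absolute value at least $B^4$. Since $|\delta|,|D_\alpha|<2B^3$, one of the last two alternatives holds.

\emph{Moving.} Let $h$ be the smallest index with $\Delta_h\le B^2/2$. It exists by \eqref{eq:est}, because $D_{e+1}<0$. As $\Delta_0,\dots,\Delta_e$ is an arithmetic progression, $h$ can be found with $O(1)$ operations on $O(\ell)$-bit integers.

If $\Delta_h\ge-B^2/2$, then \eqref{eq:est} gives $|D_h|<B^2$, that is, $|R_j-b_h|<B^{q-1}$. The walker sets $\alpha=h$ and moves to $(j,q-1)$.

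If $\Delta_h<-B^2/2$, then $D_h<0$ by \eqref{eq:est}. Since $D_0\ge0$, we have $h\ge1$. By the choice of $h$ we have $\Delta_{h-1}>B^2/2$, so $D_{h-1}>0$. Hence $b_{h-1}<R_j<b_h$, and the walker outputs $d_{j+1}=h-1$. If $h\le e$, it sets its mark to $j+1$, and otherwise it keeps the mark. In both cases the new mark $i'$ satisfies $U_{i',j+1}=b_h-b_{h-1}$, and \eqref{eq:inv1} is preserved.

It remains to choose the anchor for the next step. If $\alpha\le h-1$, then $R_{j+1}=R_j-b_{h-1}\le R_j-b_\alpha$, and we take the first breakpoint. If $\alpha\ge h$, then $U_{i',j+1}-R_{j+1}=b_h-R_j\le b_\alpha-R_j$, and we take the last breakpoint. So \eqref{eq:inv2} is preserved.

Finally, if $q$ reaches $0$ with $j<N$, then $R_j=b_\alpha$ by \eqref{eq:inv2}, and $\alpha\le e$ by \eqref{eq:inv1}. So $d_{j+1}=\alpha$ and all later digits are zero.
\end{proof}

\subsection{Answering the Probes Together}\label{sec:grid}

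\begin{lemma}\label{lem:grid}
Let $r\in\{1,2\}$. Given a chain with its table and $m\le N^r$ amounts below $a_0$, we can compute the digits of all the amounts in $\tO(N^{\omega_r+\eps}\ell)$ time.
\end{lemma}
\begin{proof}
We run one walker per amount. Each makes at most $2N$ steps, so the steps cost $\tO(N^{r+1}\ell)$ in total. It remains to answer the probes.

Embed the positions in a $K\times K$ grid, where $N\le K<2N$ is a power of two, and pad $T$ with zeros. A \emph{block} $J\times Q$ is a square obtained from the grid by repeatedly cutting into quadrants. We define a procedure $\textsc{Advance}(J\times Q)$. It receives a list of walkers located in the block. Each comes with the two vectors $(P(j,q'))_{q'\in Q}$ and $(P(i,q'))_{q'\in Q}$ for its current $j$ and $i$. The procedure runs these walkers until they stop or leave the block. We call it on the whole grid with all vectors zero.

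If the block is one cell, the two vectors are the answer to the probe, and each walker makes one step. Otherwise let $J_1,J_2$ be the lower and upper halves of $J$, and let $Q_1,Q_2$ be the upper and lower halves of $Q$. We treat the quadrants in the order
\[
J_1\times Q_1,\qquad J_1\times Q_2,\qquad J_2\times Q_1,\qquad J_2\times Q_2 .
\]
Since $j$ never decreases and $q$ never increases, no walker enters a quadrant that was already treated. For each quadrant we do the following.
\begin{enumerate}
\item Call \textsc{Advance} on the walkers now in the quadrant, with copies of their vectors restricted to its columns.
\item Bring their vectors up to date on all of $Q$. Suppose a walker has advanced from row $j_0$ to row $j$. For $j_0\le j'\le j$,
\[
P(j',q')=P(j_0,q')+\sum_{h=j_0+1}^{j'}d_hT_{h,q'}\qquad(q'\in Q).
\]
We need this for $j'=j$. If the mark has changed, we also need it for $j'=i$, and then $j_0<i\le j$. So each walker contributes at most two rows of digits, padded with zeros. We multiply the matrix of all these rows by $(T_{h,q'})_{h\in J+1,\,q'\in Q}$.
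\end{enumerate}
Correctness follows by induction on the size of the block.

Each block is treated at most once. By Lemma \ref{lem:mm}(a), a block of side $s$ visited by $m'$ walkers costs $\tO((m'/s^r+1)s^{\omega_r+\eps}\ell)$, apart from recursive calls. This also covers the copying. There are $(K/s)^2$ blocks of side $s$, and a monotone path meets at most $2K/s$ of them. The total cost for side $s$ is therefore
\[
\tO\left(\left(\frac{mK}{s^{r+1}}+\frac{K^2}{s^2}\right)s^{\omega_r+\eps}\ell\right)\le\tO\left((K/s)^{r+1}s^{\omega_r+\eps}\ell\right)\le\tO(K^{\omega_r+\eps}\ell),
\]
because $\omega_r\ge r+1$. There are $O(\log N)$ values of $s$.
\end{proof}

\subsection{Computing the Table}

The table consists of greedy digits itself, so Lemma \ref{lem:grid} can build it by divide and conquer.

\begin{lemma}\label{lem:table}
The table of a chain can be computed in $\tO(N^{\omega+\eps}\ell)$ time.
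\end{lemma}
\begin{proof}
A segment $a_f>\dots>a_{f+s}$ is a chain of length $s$ with base $B^{\lceil N/s\rceil}$. We compute its table recursively. For $s=1$ this is one division. Otherwise put $h=f+\lfloor s/2\rfloor$, and compute the tables of $a_f,\dots,a_h$ and of $a_h,\dots,a_{f+s}$.

The missing entries are the $e_{i,j}$ with $i<h<j$. For fixed $i$, they are the digits of $U_{i,h}-1<a_h$ in the second segment. We get these $\lfloor s/2\rfloor$ amounts from the first table by Lemma \ref{lem:mm}(b), and their digits from the second table by Lemma \ref{lem:grid} with $r=1$. This takes $\tO(s^{\omega+\eps}\cdot\ell N/s)$ time. A level of the recursion with segments of length $\Theta(s)$ has $O(N/s)$ of them, and so costs $\tO(N^2s^{\omega-2+\eps}\ell)$.
\end{proof}

\subsection{The Two Tests}

\begin{proof}[Proof of Theorem \ref{thm:batch}]
Put $\ell=\lceil(L+1)/n\rceil+\lceil\log_2n\rceil+4$, $B=2^\ell$ and $c_0=B^n$. All the amounts are below $c_0$. For every $j\ge1$ and every $t\ge1$ with $B^tc_j<c_{j-1}$, insert a coin of value $B^tc_j$ and cost $B^tp_j$. At most $\sum_j\log_B(c_{j-1}/c_j)=n$ coins are inserted. Together with $c_0$, the values now form a chain of length $n\le N\le2n$ with base $B\ge16n\ge4(N+2)$.

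The digits of $x$ at the coins $c_j,Bc_j,B^2c_j,\dots$ are the base-$B$ digits of $G(x)_j$. So the insertion does not change $g(x)$. We compute the table by Lemma \ref{lem:table}, the digits of all amounts by Lemma \ref{lem:grid}, and their costs by Lemma \ref{lem:mm}(b). The time is $\tO(n^{\omega_r+\eps}\ell)$, and $\ell=\tO(1+L/n)$.
\end{proof}

\begin{theorem}\label{thm:canon}
Canonicity can be solved deterministically in $\tO(n^{\omega_2-1+\eps}(n+L))$ time.
\end{theorem}
\begin{proof}
Run the greedy algorithm directly on each $c_{i-1}-1$, keeping running sums. This gives all the values $c\cdot v^{i,j}<2^{L+1}$ and all the costs $p\cdot v^{i,j}$ in $\tO(n^2L)$ time. Evaluate $g$ on these values by Theorem \ref{thm:batch} with $r=2$. Every value with $g(c\cdot v^{i,j})>p\cdot v^{i,j}$ is a counterexample. By Lemma \ref{lem:pearson}, the smallest counterexample, if there is one, is among them.
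\end{proof}

\begin{theorem}\label{thm:total}
Total Canonicity can be solved deterministically in $\tO(n^{\omega-1+\eps}(n+L))$ time.
\end{theorem}
\begin{proof}
For $j\geq 2$ let $m_j=\lceil c_{j-1}/c_j\rceil$ and $r_j=m_jc_j-c_{j-1}$. Since $r_j<c_j$, the value $g(r_j)$ does not depend on the coins above $c_j$. By Lemma \ref{lem:onepoint} and induction, the system is totally canonical exactly when $p_{j-1}+g(r_j)\le m_jp_j$ for all $j$. Apply Theorem \ref{thm:batch} with $r=1$.
\end{proof}

\section{Lower Bounds}

\subsection{Canonical Systems that Simulate Circuits}

\begin{definition}[network]
A \emph{network} with capacity $M\ge4$ has gates $1,\dots,N$ and numbers $A(t,s)\in\N$ for $t>s$, with $\sum_sA(t,s)\le M-1$ for each $t$. A \emph{loading} is a vector $y\in\N^N$ with $y_s+\sum_tA(t,s)<2M$ for each $s$. Given a loading, gate $s$ starts with $y_s$ chips. For $t=N,\dots,1$ in turn, gate $t$ \emph{fires} if it holds at least $M$ chips, and then each gate $s<t$ gains $A(t,s)$ chips.
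\end{definition}

To a network we attach the unit-cost coins $1<u_1<v_1<\dots<u_N<v_N<u_{N+1}=V$, where
\[
u_1=4NM,\qquad v_t=Mu_t-r_t,\qquad u_{t+1}=4v_t .
\]
Here $r_t$ is the value of the $t$-th \emph{bundle}. For $t\ge2$, the bundle consists of $A(t,s)$ coins $u_s$ for each $s<t$, filled up with coins of value $1$ to exactly $M-1$ coins. The first bundle consists of $M-2$ coins of value $1$.

We have $r_t\le u_t/4$ for all $t$. This is clear for $t=1$, and by induction $r_t\le(M-1)u_{t-1}\le v_{t-1}=u_t/4$. All the coins have $O(N\log M)$ bits.

\begin{lemma}\label{lem:network}
This system is totally canonical. Let $y$ be a loading, let $0\le y_0\le NM$, and put $x=y_0+\sum_{t=1}^Ny_tu_t$. Then $x<V$. Moreover, $g(x)=\sum_{t=0}^Ny_t-1$ if gate $1$ fires, and $g(x)=\sum_{t=0}^Ny_t$ otherwise.
\end{lemma}
\begin{proof}
Add the coins in increasing order and apply Lemma \ref{lem:onepoint}. Each $u_t$ is a multiple of the previous coin. When $v_t$ is added, the smaller coins form a canonical system in which the bundle represents $r_t$, so $g(r_t)\le M-1$.

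Now start from the given representation of $x$. Whenever gate $t$ fires, exchange $M$ coins $u_t$ for one coin $v_t$ and the $t$-th bundle. This preserves the value. It also preserves the number of coins, except that gate $1$ saves one coin.

At the end there are fewer than $2NM=u_1/2$ coins of value $1$, at most $M-1$ of each $u_t$, and at most one of each $v_t$. Suppose the coins smaller than $u_t$ are worth less than $u_t/2$ in total, as they are for $t=1$. Then the coins smaller than $v_t$ are worth less than $(M-\frac12)u_t<v_t$. So the coins smaller than $u_{t+1}$ are worth less than $2v_t=u_{t+1}/2$. By induction, each denomination exceeds the total value of the smaller coins used. Hence $x<V$, and the final representation is the greedy one.
\end{proof}

\begin{theorem}\label{thm:pcomplete}
Deciding canonicity and deciding total canonicity are both P-complete under NC reductions, even with unit costs.
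\end{theorem}
\begin{proof}
Both are in P. We reduce from evaluating a monotone circuit of fan-in two, which is P-complete \cite{goldschlager}. Number its $N$ gates so that the output is gate $1$ and wires lead to smaller numbers. Let $A(t,s)$ count the wires from $t$ to $s$, and put $M=2N+4$. Load $M$ chips on a true input, none on a false input, $M-1$ on an OR gate and $M-2$ on an AND gate. Exactly the true gates fire.

Take $x$ as in Lemma \ref{lem:network} with $y_0=3$. Apply Corollary \ref{cor:tests} to this one amount, with $m=\sum_{t=0}^Ny_t$. The resulting system is totally canonical if the output is true, and it is not canonical otherwise. Each coin is a combination of smaller ones with explicit, polynomially bounded coefficients. So the coins can be computed by an iterated product of integer matrices, which is in NC.
\end{proof}

\subsection{From 4-Clique to Canonicity}

\begin{theorem}\label{thm:clique}
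Given a graph on $k\ge4$ vertices, we can construct a system of $9k+4$ coins with $L=O(k\log k)$ that is canonical if and only if the graph has no 4-clique. In this system, a larger coin never has a larger cost per unit of value. The construction takes $O(k^{\omega+\eps})$ time, or $\tO(k^3)$ time without fast matrix multiplication.
\end{theorem}

Since $\omega<3\le\omega_2$, an algorithm for Canonicity with exponent below $\omega_2$ on these instances gives one for 4-Clique.

\begin{proof}
Let the vertices be $0,\dots,k-1$. No vertex is adjacent to itself.

\emph{The network.} Put $M=2k^2$ and $N=3k+1$. Gate $1$ is the output. Next come gates $Q_v$, and then gates $P_v$ and $E_v$, one of each kind per vertex $v$. We give a gate \emph{threshold} $\theta$ by preloading it with $M-\theta$ chips.
\begin{center}
\begin{tabular}{c|c|l}
gate&threshold&chips sent when it fires\\\hline
$E_v$&$3$&$k$ to the output\\
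$P_v$&$1$&$k$ to $Q_v$, and one to $Q_{v'}$ for each neighbor $v'$ of $v$\\
$Q_v$&$\deg v$&one to the output\\
output&$k$&none
\end{tabular}
\end{center}
The \emph{input} of a vertex $a$ puts one chip on $P_v$ and one on $E_v$ for every $v$ not adjacent to $a$, including $v=a$, and one more chip on $E_a$. For any vertices $a,b$, possibly equal, the preload together with the inputs of $a$ and $b$ is a loading. Under this loading:
\begin{itemize}
\item Some $E_v$ fires exactly when $ab$ is not an edge.
\item $P_v$ fails to fire exactly when $v$ is a common neighbor of $a$ and $b$.
\item $Q_v$ fails to fire exactly when $v$ and some neighbor of $v$ are common neighbors of $a$ and $b$.
\end{itemize}
So the output fails to fire exactly when $ab$ is an edge of a 4-clique.

Call the coins attached to this network \emph{small}, and let $g$ refer to the system of small coins. Let the preload have $K^*$ chips and value $x^*$, where a chip on gate $t$ is worth $u_t$. The input of $a$ has $2(k-\deg a)+1$ chips. Pad it with $2\deg a$ coins of value $1$, and let $x_a$ be the value of these $2k+1$ coins. Put $K=K^*+4k+1$. By Lemma \ref{lem:network}, we have $x^*+x_a+x_b<V$ and
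\begin{equation}\label{eq:test}
g(x^*+x_a+x_b)>K\iff ab\text{ is an edge of a 4-clique}.
\end{equation}

\emph{The large coins.} For $y<V$ we have $g(y)\le4NM+N(M+4)\le\Gamma$, where $\Gamma=6NM$. Hence $\lfloor y/V\rfloor\le g(y)\le\lfloor y/V\rfloor+\Gamma$ for all $y$. With $W=(K+\Gamma+1)V$, this gives
\begin{equation}\label{eq:slack}
g(y')\ge g(y)+K\qquad\text{whenever }y'\ge y+W-V .
\end{equation}
Add the \emph{large} coins
\[
X_a=(3k+a)W+x_a\quad(0\le a<k),\qquad Z_s=(6k+s)W-x^*\quad(0\le s\le2k-2),
\]
each of cost $K$. Add one more coin of value $Y=8kW$, for the moment with the negative cost $-Y$. Then
\begin{equation}\label{eq:sum}
X_a+X_b=Z_{a+b}+(x^*+x_a+x_b).
\end{equation}
In the list $X_0<\dots<X_{k-1}<Z_0<\dots<Z_{2k-2}<Y$, consecutive differences are at least $W-V>V$ and at most $3kW\le X_0$. So if $X_0\le w<Y$, and $C$ is the largest large coin not exceeding $w$, the greedy cost of $w$ is $K+g(w-C)$.

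\emph{If there is a 4-clique,} let $ab$ be one of its edges. By \eqref{eq:sum} and \eqref{eq:test}, the greedy cost of $X_a+X_b$ is $K+g(x^*+x_a+x_b)>2K$. So this amount is a counterexample.

\emph{If there is no 4-clique,} we show that no amount $w$ is a counterexample. For $w<X_0$ this follows from Lemma \ref{lem:network}. Let $X_0\le w<Y$, let $C$ be as above, and take any representation of $w$. Since $3X_0>Y$ and $X_0+Z_0>Y$, there are three cases.
\begin{itemize}
\item It has no large coin. Its cost is at least $g(w)\ge K+g(w-C)$, by \eqref{eq:slack}.
\item It has exactly one large coin $C'\le C$. Its cost is at least $K+g(w-C')\ge K+g(w-C)$, using \eqref{eq:slack} if $C'\ne C$.
\item It has exactly two large coins $X_a,X_b$. By \eqref{eq:sum} and \eqref{eq:test}, we can replace them by $Z_{a+b}$ and at most $K$ small coins. The cost does not increase, and the previous case applies.
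\end{itemize}
Finally let $w\ge Y$. A representation that avoids $Y$ contains a set of coins with total value in $[Y,2Y)$. That set has positive cost. It can be replaced by $Y$ and fewer than $Y$ coins of value $1$, which have negative total cost. So every cheapest representation uses $Y$, as the greedy one does, and we conclude by induction on $w$.

\emph{Costs and running time.} The cost per unit of value does not increase with the value, since $K/X_0\le1/V$. Now add twice its value to the cost of each coin. This makes all costs positive and keeps their order per unit of value. It adds $2w$ to the cost of every representation of $w$, so the counterexamples do not change.

There are $2N+2+3k=9k+4$ coins, and all numbers have $O(k\log k)$ bits. Two parts of the construction need more than $O(k)$ arithmetic operations. One is the values of the bundles of the gates $P_v$, which depend only on the earlier coins of the gates $Q_v$. The other is the values $x_a$. Each part is one product as in Lemma \ref{lem:mm}(b), or $O(k^2)$ arithmetic operations if done directly.
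\end{proof}

\subsection{From Triangle Detection to Unit Costs}

A reduction from Triangle Detection cannot afford a matrix product. We therefore write the adjacency matrix directly into the low digits of the coins.

\begin{theorem}\label{thm:triangle}
Given a graph on $k$ vertices, we can construct in $\tO(k^2)$ time a unit-cost system with $n,L=O(k\log k)$ that is totally canonical if the graph has no triangle, and is not canonical otherwise.
\end{theorem}
\begin{proof}
Let the vertices be $1,\dots,k$, write $\sim$ for adjacency, and assume that $k$ is large. Let $b$ be the power of two with $8k^2\le b<16k^2$. Put $B=b^2$, $F=b^k$ and $\lambda=(k+1)\log_2B$, so that $\lambda\le2k^2$. Start with the coins
\[
1,\ b,\ b^2,\ \dots,\ F,\ 2F,\ 4F,\ \dots,\ 2^\lambda F=B^{k+1}F=:u_0 .
\]
For $t=1,\dots,k$ add the coin $u_t=Bu_{t-1}-r_t$, where $0\le r_t<F$ is chosen so that
\[
u_t\equiv\sum_{v\sim t}b^{v-1}\pmod F .
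\]
Then add $V=2u_k$. Since $g(r_t)\le k(b-1)<B$, this system is totally canonical by Lemma \ref{lem:onepoint}. By induction, $0\le B^tu_0-u_t\le(1+B+\dots+B^{t-1})F\le B^tF$.

For each vertex $a$ define
\[
x_a=\sum_{t\sim a}B^tu_0+\sum_{v\not\sim a}k\,b^{v-1},\qquad z_a=x_a-\sum_{t\sim a}u_t ,
\]
where $v\not\sim a$ includes $v=a$. Then $0\le z_a<(1+B+\dots+B^k)F<u_0$. Since $u_t\ge2u_{t-1}$, we have $x_a<V$, and the greedy algorithm pays $x_a$ with one coin $u_t$ for each $t\sim a$, followed by $G(z_a)$. The vector $G(z_a)$ has at most $\lambda$ coins of value at least $F$. Its other entries are the base-$b$ digits of $z_a\bmod F$.

Let $\mu(a,v)$ be the number of common neighbors of $a$ and $v$. Then
\[
z_a\equiv\sum_v\gamma_vb^{v-1}\pmod F,\qquad
\gamma_v=\begin{cases}k-\mu(a,v)&\text{if }v\not\sim a,\\ -\mu(a,v)&\text{if }v\sim a.\end{cases}
\]
If $a$ lies in no triangle, all the $\gamma_v$ lie in $[0,k]$ and are the digits. Then $g(x_a)\le k+\lambda+k^2<b/2$. If $a$ lies in a triangle, take the smallest $v$ with $\gamma_v<0$. The digit of $b^{v-1}$ is $b+\gamma_v\ge b-k$, so $g(x_a)\ge b/2$.

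Now apply Corollary \ref{cor:tests} to $x_1,\dots,x_k$ with $m=b/2$. There are $O(k\log k)$ coins of $O(k\log k)$ bits. Since $b$, $B$ and $u_0$ are powers of two, each $x_a$ and each prescribed residue can be written down directly. So every coin takes $\tO(k)$ time to compute. The numbers $z_a$ occur only in the analysis.
\end{proof}

\section{Conclusion}

Many runs of the greedy algorithm can share their work through matrix multiplication. This gives polynomially faster tests for canonicity and total canonicity, and for $L=\widetilde\Theta(n)$ their exponents match those of the standard algorithms for 4-Clique and Triangle Detection. The exact complexity of Canonicity with unit costs remains open. In a canonical unit-cost system, the sum of any two coins is paid greedily with at most two coins. Our 4-Clique instances lack this structure, and a faster algorithm may be able to exploit it.

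\end{document}
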